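\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}\newcommand{\EE}{\mathbb E}\newcommand{\DD}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
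\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Conf}{Conf}
\newcommand{\St}{\mathrm{St}}

\title[Configuration spaces of surfaces in all weights]{The Lubin--Tate theory of configuration spaces of surfaces in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an odd prime $p$, we split the unordered configuration space of any number of points on a parallelisable surface stably into Brown--Gitler spectra, with explicit multiplicities. We do the same for closed surfaces of genus $1\le g\le p-2$. We also determine the exact relations in Ravenel's presentation of $BP_*\Omega^2S^3$. Together, these results give the Morava $E$-theory of these configuration spaces in every weight and at every height.
\end{abstract}

\tableofcontents

\section{Introduction}

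Write $B_k(M)=\Conf_k(M)/\Sigma_k$ for the space of $k$ unordered points in a manifold $M$. Let $\cS_{g,b}$ be the orientable surface of genus $g$ with $b$ punctures, and put $\cS_g=\cS_{g,0}$. Throughout, $p$ is an odd prime.

The rational homology of $B_k(\cS_{g,b})$ is known \cite{BC,DCK}. Brantner, Hahn and Knudsen \cite{BHK} constructed a spectral sequence for the Morava $E$-theory of configuration spaces of framed manifolds, and used it to show that the $E$-theory of $B_k(\cS_{g,1})$ is free, of explicit rank, in the single weight $k=p$. Bianchi and Stavrou \cite{BS} then computed $H_*(B_k(\cS_{g,1});\FF_p)$ for all $k$. They describe the extension of their method to other cohomology theories as a difficult question.

For closed surfaces of positive genus, even the $p$-primary homology is known only in low weights. On the torus, Chen and Zhang \cite{CZ} ruled out $p$-torsion for $k\le p$. Idrissi and Roca i Lucio \cite{IR} extended this to $k<2p$ and obtained partial results for $k=2p$.

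The plane is better understood: $B_k(\RR^2)$ is stably a wedge of Brown--Gitler spectra, which are the Snaith summands of $\Omega^2S^3$ \cite{BP,Coh}. Yamaguchi \cite{Yam} found their Morava $K$-theory. Ravenel \cite{Rav} gave generators for $BP_*\Omega^2S^3$ and found the relations modulo $(p,v_1,\dots)^2$. Their exact form is the subject of \cite[Conjecture 3.4]{Rav}. Goerss \cite{Goe} related this problem to the Dieudonn\'e theory of Hopf rings, and it is recorded as open in \cite{CGP}.

Here we determine the $p$-local stable homotopy type of $B_k(M)$ for every $k$ and every connected parallelisable surface $M$ of finite type, and we find Ravenel's relations. This computes the target of the spectral sequence of \cite{BHK} for unlabelled configurations in dimension two, in all weights.

\subsection{Statement of Results}
Let $D_j=\Sigma^\infty_+\Conf_j(\RR^2)\otimes_{\Sigma_j}(S^1)^{\otimes j}$ be the $j$th Snaith summand of $\Omega^2S^3$. The Brown--Gitler spectra are
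\[G(j)=\Sigma^{-(2p-2)j}D_{pj},\qquad\text{so that } G(0)=S^0 \text{ and } G(1)=S^0/p .\]
We record $p$-local wedge decompositions by generating series, in which $z$ marks the number of points and $\sigma^i[X]$ stands for a summand $\Sigma^iX$. Put
\[\mathbf G_r=\sum_{j\ge0}\sigma^{2(p^{r+1}-1)j}\,z^{2p^{r+1}j}\,[G(j)].\]
For a fixed genus $g$, let $c_n=\binom{2g}{g+n-1}-\binom{2g}{g+n+1}$ for $n\in\ZZ$. For $r\ge0$ and $n\ge1$, set
\[c_n^{(r)}=\begin{cases}\sum_{l\in\ZZ}c_{n+2lp^r}&n<p^r\\0&n\ge p^r,\end{cases}
\qquad m_{r,n}=c_n^{(r+1)}-c_n^{(r)}.\]
The proof will show that the $m_{r,n}$ are nonnegative and almost all zero.

\begin{theorem}[Splitting, punctured case]\label{A}
For all $g\ge0$, $b\ge1$ and $k\ge0$, the spectrum $\Sigma^\infty_+B_k(\cS_{g,b})$ is $p$-locally a wedge of suspensions of Brown--Gitler spectra. Explicitly,
\[\sum_k[\Sigma^\infty_+B_k(\cS_{g,b})]\,z^k=
\frac{\sum_{r\ge0,\,n\ge1}m_{r,n}\bigl(\sigma^{g+1-n}z^{g+1-n}+\sigma^{g+n}z^{g+1+n}\bigr)\mathbf G_r}
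{(1-z)(1-\sigma z)^{b-1}(1-\sigma^2z^2)^{2g}} .\]
\end{theorem}

\begin{remark}
For $g\le p-2$ we have $m_{0,n}=c_n$, and $m_{r,n}=0$ for $r>0$. For $g=b=1$ the numerator is $(1+2\sigma z+2\sigma^2z^3+\sigma^3z^4)\mathbf G_0$, and the coefficient of $z^p$ gives the ranks found in \cite{BHK}.
\end{remark}

Let $\mathbf R_g=\sum_{i,k}\dim H_i(B_k(\cS_g);\QQ)\,\sigma^iz^k$. This series is computed in \cite{DCK}.

\begin{theorem}[Splitting, closed case]\label{B}
Let $1\le g\le p-2$. For all $k$, the spectrum $\Sigma^\infty_+B_k(\cS_g)$ is $p$-locally a wedge of suspensions of Brown--Gitler spectra. Explicitly,
\[\sum_k[\Sigma^\infty_+B_k(\cS_g)]\,z^k=
\begin{cases}\mathbf R_g\mathbf G_0&(g,p)\ne(1,3)\\[3pt]
\mathbf R_1\mathbf G_0+\dfrac{1+\sigma^5z^6}{1-z^3}\,(\mathbf G_1-\mathbf G_0)&(g,p)=(1,3).\end{cases}\]
\end{theorem}

\begin{remark}
This covers the torus at every odd prime, and answers the questions on it left open in \cite{IR}. For $p\ge5$, the $p$-torsion in the homology of $B_{2p}(\cS_1)$ is exactly one $\ZZ/p$, in degree $2p-2$. There is no $3$-torsion for $k\le6$, in agreement with Napolitano's tables \cite{Nap}. For $k=7$, the $3$-torsion is $\ZZ/3$, $(\ZZ/3)^2$, $\ZZ/3$ in degrees $4,5,6$.
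\end{remark}

It remains to know the $E$-theory of $G(j)$. Let $F$ be the formal group law of $BP$.

\begin{theorem}[$BP$-theory, Euclidean case]\label{C}
There are classes $y_i\in BP_{2p^i-2}D_{p^i}$, for $i\ge1$, such that
\[BP_*\Omega^2S^3\cong\Lambda(u_0)\otimes BP_*[y_1,y_2,\dots]\Big/\Bigl(\text{coefficients of }{\sum_{i\ge1}}^F\,[p]_F\bigl(y_i\,x^{p^i}\bigr)\Bigr)\]
as rings graded by Snaith weight. Here $u_0$ has degree $1$ and weight $1$.
\end{theorem}

Landweber exactness now gives the following.

\begin{corollary}[$E$-theory, all weights]
Let $E$ be a Morava $E$-theory at $p$, of any height, with $p$-typical formal group law $F$. Let $A^E_j$ be the weight $pj$ part of the quotient of $E_*[y_1,y_2,\dots]$ by the relations above. Let $M$ be a surface as in Theorem \ref{A} or \ref{B}, and let $\mu_k(i,j)$ be the coefficient of $\sigma^iz^k[G(j)]$ in its series. Then
\[E^\wedge_*(B_k(M))\cong\bigoplus_{i,j}\bigl(\Sigma^iA_j^E\bigr)^{\oplus\mu_k(i,j)} .\]
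\end{corollary}

\begin{remark}
The Morava $K$-theory of $B_k(M)$ can be read off in the same way, since \cite{Yam} gives
$\sum_j\dim K(h)_*G(j)\,s^j=\prod_{i=0}^{h-1}(1+s^{p^i})/(1-s^{p^i})$.
\end{remark}

We start from Randal-Williams' presentation of compactified configuration spaces as commutative monoids \cite{RW}. From it we obtain a lift to spectra of the reduction, due to Bianchi--Stavrou \cite[Theorem B]{BS}, to a module over a divided power algebra. That module is tilting for $SL_2$. The main point is that the vanishing of $\Ext$ between tilting modules lets their decompositions lift to the sphere spectrum.

\subsection{Future directions}
Three cases are not treated here.
\begin{enumerate}
\item \emph{Closed surfaces of genus $g\ge p-1$.} We do not know whether these split. The sphere does not in general, since $H_1(B_k(S^2);\ZZ)=\ZZ/(2k-2)$ for $k\ge2$.
\item \emph{Higher dimensions.} We say nothing new about $\RR^n$ for $n\ge3$.
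\item \emph{The prime $2$.}
\end{enumerate}

\subsection{Linear outline}
Section \ref{prelim} collects background, and Section \ref{modules} studies tilting modules over the sphere. Sections \ref{plane}, \ref{punctured} and \ref{closed} prove Theorems \ref{C}, \ref{A} and \ref{B}, respectively.

\section{Preliminaries}\label{prelim}

Let $\Sph$ be the $p$-complete sphere. We work in $\Sph$-modules and write $\DD$ for duality. Nothing is lost, since finite spectra with equivalent $p$-completions are $p$-locally equivalent. Homology has coefficients in $\FF_p$ unless others are shown.

\subsection{Weighted algebras}
A weighted spectrum $N$ has components $N(w)$, $w\in\ZZ$. Write $N\{i\}$ for the shift of weights by $i$, and put $N\langle i\rangle=\Sigma^iN\{i\}$. An \emph{algebra} is a weighted $\EE_\infty$-ring $A$ with $A(0)=\Sph$ and $A(w)=0$ for $w<0$.

Algebras form a pointed $\infty$-category with coproduct $\otimes$, in which the cofibre of $A\to A'$ is $A'\otimes_A\Sph$. By induction on weight, derived indecomposables detect equivalences of algebras, and $\Sph\otimes_A-$ detects equivalences of $A$-modules with weights bounded below. For a finite pointed complex $X$, let $X\odot A$ be the tensor. It preserves finite colimits in each variable.

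Let $t$ have weight $1$ and degree $0$, and put $s=t^2$. The cofibre of $\Sph[s]\to\Sph[t]$ is $\cO=\Sph\oplus\Sph\{1\}$. Define
\[Q(X)=X\odot\Sph[s],\qquad P(X)=X\odot\Sph[t],\qquad C(X)=X\odot\cO .\]
There is a natural cofibre sequence $Q(X)\to P(X)\to C(X)\to Q(\Sigma X)$, and hence a natural coaction
\[\psi\colon C(X)\longrightarrow C(X)\otimes Q(\Sigma X).\]
Its two projections are the identity and the connecting map.

\subsection{Configuration spaces}
The next lemma recasts \cite[Theorem 1.1]{RW}.

\begin{lemma}\label{tensor}
We have $P(X)(k)\simeq\Sigma^\infty X^{\wedge k}/\Sigma_k$. For a pointed complex $Y$, the weight $k$ part of $X\odot(\Sph\oplus\Sigma^\infty Y\{1\})$ is obtained from $(X\wedge Y)^{\wedge k}/\Sigma_k$ by collapsing the locus where two $X$-coordinates agree. In particular, $C(M^+)(k)\simeq\Sigma^\infty B_k(M)^+$.
\end{lemma}
\begin{proof}
The formulae hold naturally for finite pointed sets $X$, and both sides commute with geometric realisation.
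\end{proof}

Thus $P(S^1)=\Sph\oplus S^1\{1\}$ and $P(S^2)(k)=S^{2k}$. We write
\[\cD=Q(S^2),\qquad\cK=Q(S^3)=\Sph\otimes_\cD\Sph .\]
Then $\cD(2j)=S^{2j}$. The integral homology of $\cD$ is a divided power algebra, with basis $\gamma_j$ in weight and degree $2j$. We abbreviate $\gamma=\gamma_1$. For weighted $N$, put $N^\vee(k)=\Sigma^{2k}\DD N(k)$.

\begin{lemma}\label{dual}
For $M=\cS_{g,b}\neq S^2$ we have $C(M^+)^\vee(k)\simeq\Sigma^\infty_+B_k(M)$. Moreover, $\cK^\vee(2j)\simeq D_j$.
\end{lemma}
\begin{proof}
Let $\xi$ be the permutation bundle on $B_k(M)$. Cohen, Cohen, Mann and Milgram \cite{CCMM} show that $4\xi$ is trivial for closed orientable surfaces of positive genus. Our $M$ embeds in such a surface, so $4\xi$ is trivial here too.

The tangent bundle $\tau$ of $B_k(M)$ is the transfer of $TM$ along the evident $k$-sheeted cover. As $TM\oplus\RR$ is trivial, $\tau\oplus\xi\cong3\xi$. So $\tau$ is oriented and of stable order at most $2$, and its $p$-complete spherical fibration is stably trivial. Atiyah duality gives the first claim.

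Since $\cK=S^2\odot(\Sph\oplus S^1\{2\})$, the spectrum $\cK(2j)$ is the one-point compactification of the total space of $\xi$ over $B_j(\RR^2)$. Its dual is $B_j(\RR^2)^{-3\xi}\simeq\Sigma^{-4j}D_j$.
\end{proof}

\subsection{Brown--Gitler spectra}
By \cite[III]{CLM},
\[H_*\Bigl(\bigoplus_jD_j\Bigr)=\Lambda(u_0,u_1,\dots)\otimes\FF_p[y_1,y_2,\dots],\]
where $u_i$ and $y_i$ have weight $p^i$ and degrees $2p^i-1$ and $2p^i-2$. So $D_j\simeq0$ unless $j\equiv0,1\pmod p$, and $u_0\colon\Sigma D_{pj}\to D_{pj+1}$ is an equivalence.

Put $T(2j)=\Sigma^{2j}\DD G(j)$ and $T(2j+1)=\Sigma T(2j)$. Let $J(n)$ be the unstable module representing $N\mapsto(N^n)^*$. We use three known facts.
\begin{enumerate}
\item[(G1)] $H^*T(n)\cong J(n)$, and $T(n)$ is a retract of a suspension spectrum \cite{Coh,HK1,HK2}.
\item[(G2)] The nonzero maps $\Sigma J(2j-1)\to J(2j)$ are injective. Their cokernel is $J(2i)$ if $j=pi$, is $J(2i+1)$ if $j=pi+1$, and is zero otherwise. These are Mahowald's exact sequences \cite[Chapter 2]{Sch}.
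\item[(G3)] Suppose $X$ is finite, $H^*X\cong J(n)$, and some map from $X$ to a retract of a suspension spectrum is onto in cohomology. Then $X\simeq T(n)$. This is a case of the main theorem of \cite{HK2}.
\end{enumerate}
Combining them gives:

\begin{lemma}\label{fibre}
If $f\colon T(2j)\to\Sigma T(2j-1)$ is injective in cohomology, then its fibre is $T(2i)$ if $j=pi$, is $T(2i+1)$ if $j=pi+1$, and is zero otherwise. \qed
\end{lemma}

\subsection{Tilting modules}
Let $\Gamma=H_*\cD$. A representation of $SL_2$ over $\FF_p$ is a weighted $\Gamma$-module, with $\gamma_j$ acting as the $j$th divided power of the raising operator. Finite-dimensional weighted $\Gamma$-modules are the same as representations of the Borel subgroup, and have the same weight-preserving $\Ext$ groups.

Let $\Theta_n$, for $n\ge1$, be the indecomposable tilting module of highest weight $n-1$, and let $\St=\Theta_p$. Write $(-)^{[r]}$ for Frobenius twist and $\langle i\rangle$ for weight shift. The following facts are in \cite{Don} and \cite[II.4, II.E]{Jan}.
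\begin{enumerate}
\item[(T1)] Tensor products of tilting modules are tilting, hence sums of modules $\Theta_n$.
\item[(T2)] $\Ext^{s}_\Gamma(\Theta_n,\Theta_m)=0$ for $s>0$. (This holds over $SL_2$, and restriction to the Borel subgroup preserves $\Ext$.)
\item[(T3)] For $n\le p$, we have $\Theta_n=\FF_p[\gamma]/\gamma^n$, generated in weight $1-n$. For $0<a<p$, the module $\Theta_{p+a}$ is a summand of $\St\otimes\Theta_{a+1}$, with character $(q^a+q^{-a})\ch\St$.
\item[(T4)] $\Theta_{pn+a}\cong\Theta_{p+a}\otimes\Theta_n^{[1]}$ for $n\ge1$ and $0\le a<p$.
\end{enumerate}
For $n=a_0+\dots+a_lp^l$ in base $p$, with $a_l\ne0$, put
\[\pi_n(q)=q^{a_lp^l}\prod_{i<l,\ a_i\ne0}\bigl(q^{a_ip^i}+q^{-a_ip^i}\bigr).\]
All its exponents lie strictly between $0$ and $p^{l+1}$. By (T3) and (T4),
\begin{equation}\label{char}(q-q^{-1})\ch\Theta_n=\pi_n(q)-\pi_n(q^{-1}).\end{equation}

\begin{lemma}\label{twostep}
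For $0<a<p$ there is an exact sequence of $\Gamma$-modules $0\to\St\langle a\rangle\to\Theta_{p+a}\to\St\langle-a\rangle\to0$.
\end{lemma}
\begin{proof}
By (T3), $\Theta_{p+a}$ is free over $\FF_p[\gamma]/\gamma^p$ on generators of weights $1-p\pm a$. The higher generator is killed by $\gamma_j$ for $j\ge p$, for weight reasons, so it generates a copy of $\St\langle a\rangle$. The quotient is free of rank one.
\end{proof}

\section{Tilting modules over the sphere}\label{modules}

For $r\ge0$, let $\cD_r=\bigoplus_j\cD(2p^rj)$ be the Veronese subalgebra of $\cD$, and let $\Gamma_r=H_*\cD_r$. Up to multiplying weights by $p^r$, the algebra $\Gamma_r$ is $\Gamma$. We have
\[\Gamma_r=\FF_p[\gamma_{p^r}]/(\gamma_{p^r}^p)\otimes\Gamma_{r+1},\]
so $\cD_r$ is free of rank $p$ over $\cD_{r+1}$. Write $\Ind=\cD_r\otimes_{\cD_{r+1}}-$.

Call a $\cD_r$-module $M$ \emph{diagonal} if each $M(w)$ is a finite sum of copies of $S^w$, and almost all are zero. For such $M$, set
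\[\Psi_r(M)(w)=\Sigma^{-w}(\Sph\otimes_{\cD_r}M)(w).\]
We will use three immediate properties.
\begin{itemize}
\item $H_s\Psi_r(M)(w)$ is the weight $w$ part of $\Tor_s^{\Gamma_r}(\FF_p,H_*M)$.
\item $\Psi_r\Ind=\Psi_{r+1}$.
\item Filtering $M$ by weight filters $\Psi_r(M)(w)$ by the spectra $\Psi_r(\Sph)(w-i)$, one for each cell of $M$ of weight $i$.
\end{itemize}

\begin{lemma}[Lifting decompositions]\label{lift}
Let $M$ be diagonal, and suppose $\Ext^s_{\Gamma_r}(H_*M,H_*M)=0$ for $s>0$. Then every direct sum decomposition of $H_*M$ comes from one of $M$.
\end{lemma}
\begin{proof}
Compute the spectrum of weight-preserving $\cD_r$-linear self-maps of $M$ by the normalised bar resolution. Only finitely many terms are nonzero, and the $s$th contributes a finite sum of copies of $S^{-s}$. The resulting cellular chain complex modulo $p$ computes $\Ext_{\Gamma_r}(H_*M,H_*M)$.

The mapping spectrum is therefore finite with homology in degree $0$, hence a sum of copies of $S^0$. Its $\pi_0$ is a finite $\ZZ_p$-algebra whose reduction modulo $p$ is the endomorphism ring of $H_*M$. So idempotents lift, and they split by mapping telescopes.
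\end{proof}

\begin{lemma}\label{unit}
For every $r$, the spectrum $\Psi_r(\Sph)(2p^rj)$ is $T(2i)$ if $j=pi$, is $T(2i+1)$ if $j=pi+1$, and is zero otherwise.
\end{lemma}
\begin{proof}
For $r=0$ this is Lemma \ref{dual}. Assume it for $r$. The module $\Ind\Sph$ has cells in weights $2p^ri$ for $0\le i<p$. In weight $2p^{r+1}j$, only the first and last contribute to $\Psi_r(\Ind\Sph)$. This gives a cofibre sequence
\[\Psi_{r+1}(\Sph)(2p^{r+1}j)\longrightarrow T(2j)\xrightarrow{\ f\ }\Sigma T(2j-1).\]
In homology the first map is $\Tor^{\Gamma_{r+1}}(\FF_p,\FF_p)\to\Tor^{\Gamma_r}(\FF_p,\FF_p)$. It is injective, because $\Gamma_{r+1}$ is a retract of $\Gamma_r$. So $f$ is injective in cohomology, and Lemma \ref{fibre} applies.
\end{proof}

Put $\mathbf T(q)=\sum_j[T(2j)]q^j$. For $p^l\le n<p^{l+1}$, put
\[\phi_n(q)=\bigl(\pi_n(q^{-1})+\sigma\,\pi_n(q)\bigr)\,\mathbf T\bigl(q^{2p^{l+1}}\bigr).\]

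\begin{proposition}\label{tilt}
If $M$ is a diagonal $\cD_r$-module with $H_*M\cong\Theta_n^{[r]}$, then
$\sum_w[\Psi_r(M)(w)]\,q^w=q^{p^r}\phi_n(q^{p^r})$.
\end{proposition}
\begin{proof}
We induct on $n$, for all $r$ at once, and measure weights in units of $p^r$.

\emph{Case 1: $n<p$.} The periodic resolution of $\FF_p[\gamma]/\gamma^n$ over $\FF_p[\gamma]/\gamma^p$ shows that $\Psi_r(M)(w)$ has no homology unless $w\equiv1\pm n\pmod{2p}$. The cells of $M$ have weights $i=1-n,3-n,\dots,n-1$. By Lemma \ref{unit}, a cell contributes only if $w-i\equiv0,2\pmod{2p}$.

For $w=1-n+2pj$, only $i=1-n$ contributes, and it gives $T(2j)$. For $w=1+n+2pj$, only $i=n-1$ contributes, and it gives $T(2j+1)$. This is the claim.

\emph{Case 2: $n=pn'$.} As a $\cD_{r+1}$-module, $M$ is the sum of its parts $M_{[e]}$ of weight $e$ modulo $2p$. By (T4),
\[H_*M=\St\otimes\Theta_{n'}^{[1]}=\Gamma\otimes_{\Gamma_1}\Theta_{n'}^{[1]}\langle1-p\rangle .\]
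Let $e=1-p+p(n'-1)$. Then $H_*M_{[e]}=\Theta_{n'}^{[1]}\langle1-p\rangle$, and the counit $\Ind M_{[e]}\to M$ is an equivalence. By induction, the series of $M$ is $q^{1-p}\cdot q^p\phi_{n'}(q^p)=q\,\phi_n(q)$. It is supported in weights congruent to $e$ modulo $2p$.

\emph{Case 3: $n=pn'+a$ with $n'\ge1$ and $0<a<p$.} By (T4) and Lemma \ref{twostep}, $H_*M$ is an extension with submodule $\St\langle a\rangle\otimes\Theta_{n'}^{[1]}$ and quotient $\St\langle-a\rangle\otimes\Theta_{n'}^{[1]}$.

Each of $\St\langle\pm a\rangle$ has exactly one weight congruent to $1-p+a$ modulo $2p$, namely $1-p+a$ itself. So, with $e$ as above, $H_*M_{[e+a]}$ is an extension of $\Theta_{n'}^{[1]}\langle1-p+a\rangle$ by itself. It splits by (T2). Lemma \ref{lift} gives a summand $M'$ of $M_{[e+a]}$ whose homology is the submodule.

The map $\Ind M'\to M$ realises the inclusion of $\St\langle a\rangle\otimes\Theta_{n'}^{[1]}$. Its cofibre $M''$ is diagonal, with homology $\St\langle-a\rangle\otimes\Theta_{n'}^{[1]}$. Case 2 applies to shifts of $\Ind M'$ and $M''$. It shows that their images under $\Psi_r$ lie in the distinct classes $e+a$ and $e-a$ modulo $2p$. The cofibre sequence therefore splits in each weight, and the series of $M$ is $(q^a+q^{-a})\,q\,\phi_{n'}(q^p)=q\,\phi_n(q)$.
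\end{proof}

\section{Configurations in $\RR^2$}\label{plane}

Let $A=\bigoplus_jBP_*D_{pj}$, so that $BP_*\Omega^2S^3=\Lambda(u_0)\otimes A$. We may use $p$-complete coefficients, since $A$ is $p$-power torsion in positive weights. Put $I=(p,v_1,v_2,\dots)$. We recall two results.

First, Ravenel \cite[Theorem C]{Rav} shows that
\begin{equation}\label{rav}A\cong BP_*[y'_1,y'_2,\dots]/(r_1,r_2,\dots).\end{equation}
Here $y_i'\in BP_*D_{p^i}$ lifts the homology class $y_i$, and $r_i$ has degree $2p^i-2$ and coefficients in $I$. In particular, $A$ is even.

Second, there is a double loop map $\Omega^2S^3\to B\mathrm{GL}_1\Sph$ whose monodromy $\nu$ on $S^1$ generates $1+p\ZZ_p$, and whose restriction to the universal cover $\Omega^2S^3\langle3\rangle$ has Thom spectrum $H\ZZ_p$. Let $X_n\subset\Omega^2S^3$ be the May--Milgram filtration, and let $Z_k$ be the fibre of $(X_{pk+1})^\wedge_p\to(S^1)^\wedge_p$. Cohen, Davis, Goerss and Mahowald \cite{CDGM} prove that $H_*Z_k$ is the part of $H_*\Omega^2S^3\langle3\rangle$ of weight at most $pk$. They also prove that the Thom spectrum $B_1(k)$ of $Z_k$ has the Brown--Gitler property:
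\begin{equation}\label{bgp}B_1(k)_i(Y)\to H_i(Y;\ZZ_p)\ \text{ is onto for every CW complex $Y$ and } i\le2pk .\end{equation}

Our strategy is to realise $A$ as an associated graded of $\mathsf H=BP_*H\ZZ_p$. Let $\cH_n$ be the Thom spectrum of the preimage $\widetilde X_n$ of $X_n$ in the universal cover, and let $\mathsf H_n\subset\mathsf H$ be the image of $BP_*\cH_n$.

\begin{lemma}\label{graded}
The filtration $\mathsf H_n$ is multiplicative, with associated graded ring $A$. Moreover, $\cH_{pk+1}\simeq B_1(k)$ over $H\ZZ_p$.
\end{lemma}
\begin{proof}
Let $\lambda$ generate the deck group. Then $\cH_n$ is the Thom spectrum of the restriction to $X_n$ of the double loop map $\Omega^2S^3\to B\mathrm{GL}_1\Sph[\lambda^{\pm1}]$ with monodromy $\nu\lambda$. The Thom functor is symmetric monoidal and preserves colimits \cite{AB}. So $\cH_\bullet$ is the free filtered $\EE_2$-$\Sph[\lambda^{\pm1}]$-algebra on the pointed module $\Sph[\lambda^{\pm1}]/(\nu\lambda-1)$. Its associated graded is $\bigoplus_jD_j[\lambda^{\pm1}]$.

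We obtain a multiplicative spectral sequence converging to $\mathsf H$, with
\[\mathrm E^1=\Lambda(u_0)\otimes A[\lambda^{\pm1}],\qquad d^1u_0=\nu\lambda-1,\qquad d^1A=0 .\]
Here $d^1A=0$ because $D_{pj-1}\simeq0$. Thus $\mathrm E^2=A$. This is even, so the spectral sequence collapses.

The same spectral sequence in mod $p$ homology has $\mathrm E^2=\Lambda(u_1,\dots)\otimes\FF_p[y_1,\dots]$, and collapses by a dimension count. So $H_*\widetilde X_{pk+1}$ injects into $H_*\Omega^2S^3\langle3\rangle$, and has the same dimension as $H_*Z_k$. The natural map $\widetilde X_{pk+1}\to Z_k$ is therefore a homology isomorphism. Finally, the spectral sequence in $\ZZ_p$-homology shows that $\cH_{pk+1}$ is of finite type, hence $p$-complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Recall that $\mathsf H=\ZZ_p[t_1,t_2,\dots]$ and $\mathsf H/I\mathsf H=\FF_p[t_1,t_2,\dots]$. The orientation of $BP$ is expressed in terms of the orientation $x$ of $H\ZZ_p$ by
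\[f(x)=x+_F{\sum_{i\ge1}}^F\,t_ix^{p^i},\qquad\text{and}\qquad[p]_F(f(x))=f(px).\]

\emph{Step 1: $t_i\in\mathsf H_{p^i}$.} The coefficient of $x^{p^i}$ in $f$ is the pairing of the $BP$-orientation with a generator of $H_{2p^i}(\mathbb{CP}^\infty;\ZZ_p)$. By \eqref{bgp} and Lemma \ref{graded}, it lies in $\mathsf H_{p^i+1}=\mathsf H_{p^i}$. Give $t_j$ weight $p^j$. This coefficient differs from $t_i$ by a $BP_*$-combination of monomials in $t_1,\dots,t_{i-1}$ of weight at most $p^i$. The claim follows by induction.

\emph{Step 2: generators.} Let $y_i\in BP_*D_{p^i}$ be the symbol of $t_i$. Lift each $y'_j$ to $\tilde y_j\in\mathsf H_{p^j}$. Then $t_i=\alpha\tilde y_i+(\text{a polynomial in }\tilde y_1,\dots,\tilde y_{i-1})$ with $\alpha\in\ZZ_p$. As $t_i$ is indecomposable modulo $I$, the scalar $\alpha$ is a unit. So \eqref{rav} also holds with the generators $y_i$, for suitable new relations $r_i$ of the same degrees and with coefficients in $I$.

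\emph{Step 3: the relations hold.} Put $Y(x)=\sum_{i\ge1}^Fy_ix^{p^i}$. The coefficient of $x^n$ on each side of $[p]_F(f(x))=f(px)$ lies in $\mathsf H_n$. The monomials involving the summand $x$ of $f$ have lower filtration. Taking symbols therefore gives
\[[p]_F(Y(x))=Y(px)\quad\text{in }A[[x]].\]
The coefficient of $x^{p^n}$ expresses $(p-p^{p^n})y_n$ as a polynomial in $y_1,\dots,y_{n-1}$ with no constant term. By induction, $p^ny_n=0$. Hence $Y(px)=0$, and so $[p]_F(Y(x))=0$.

\emph{Step 4: they suffice.} Let $\rho_n\in BP_*[y_1,y_2,\dots]$ be the coefficient of $x^{p^n}$ in $[p]_F(Y(x))$. It has degree $2p^n-2$, and its $y_n$-term is $py_n$. By Step 3 and degree,
\[\rho_n=\beta r_n+\sum_{i<n}h_ir_i\qquad\text{with }\beta\in\ZZ_p .\]
The last sum does not involve $y_n$, and the coefficient of $y_n$ in $r_n$ is divisible by $p$. So $\beta$ is a unit, and the $\rho_n$ generate the ideal of relations.
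\end{proof}

\section{Configurations in punctured surfaces}\label{punctured}

We have $\cS_{g,1}^+=\cS_g=W\cup e^2$, where $W$ is a wedge of $2g$ circles and the cell is attached along $\prod_i[a_i,b_i]$.

The map $Q(S^1)\to P(S^1)$ is null as a map of algebras. Indeed, its target is concentrated in weights at most $1$, and the truncation of its source to these weights is $\Sph$. Hence
\begin{align*}
\cF:=C(S^1)&\simeq P(S^1)\otimes\cD,\\
C(W)&\simeq\cE\otimes\cG,\qquad\text{where }\cE=P(W)\text{ and }\cG=Q(\Sigma W)=\cD^{\otimes2g}.
\end{align*}
The attaching map, followed by the projection, gives an algebra map $\cF\to\cE$. This makes $\cE$ a diagonal $\cD$-module. Put
\[C_0=\cE\otimes_\cF\Sph,\qquad C_1=\cE\otimes_\cD\Sph .\]

\begin{proposition}\label{reduce}
The coaction $\psi$ induces an equivalence $C(\cS_g)\simeq C_0\otimes\cG$. As weighted spectra, $C_0\simeq C_1\otimes P(S^2)$.
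\end{proposition}
\begin{proof}
Since $C(\cS_g)=C(W)\otimes_\cF\Sph$, there is a cofibre sequence of algebras $\cG\to C(\cS_g)\to C_0$. The attaching map suspends to a null map, so there is a retraction $\Sigma\cS_g\to\Sigma W$. Consider the composite
\[C(\cS_g)\xrightarrow{\ \psi\ }C(\cS_g)\otimes Q(\Sigma\cS_g)\longrightarrow C_0\otimes\cG .\]
Its projections are the quotient map and a retraction onto $\cG$. It is therefore an equivalence on derived indecomposables, and hence an equivalence.

Next, $C_0$ is a $C_1$-algebra with $C_0\otimes_{C_1}\Sph=\Sph\otimes_{P(S^1)}\Sph=P(S^2)$. The resulting map $C(\cS_g)\to P(S^2)$ factors as
\[C(\cS_g)\longrightarrow C(S^2)=P(S^2)\otimes\cK\longrightarrow P(S^2).\]
In weight $k$, the first map is the collapse $B_k(\cS_{g,1})^+\to B_k(\RR^2)^+$, an isomorphism on $H_{2k}$. The second is a split surjection onto $S^{2k}$.

By Lemma \ref{dual}, the fundamental class of $B_k(\cS_{g,1})^+$ is stably spherical: it is dual to $\Sigma_+^\infty B_k(\cS_{g,1})\to\Sph$. So $C_0\to P(S^2)$ has a section as a map of weighted spectra. The induced $C_1$-module map $C_1\otimes P(S^2)\to C_0$ is an equivalence, since it is one after applying $\Sph\otimes_{C_1}-$.
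\end{proof}

\begin{lemma}\label{exterior}
On $H_*(\cE;\ZZ_p)=\Lambda(a_i,b_i)$, the class $\gamma$ acts as $\pm2\sum_ia_ib_i$. Consequently $H_*\cE\langle-g\rangle\cong(\Theta_2\oplus\Theta_1\oplus\Theta_1)^{\otimes g}$.
\end{lemma}
\begin{proof}
This computation also appears in \cite{BS}. The class $\gamma$ is the cell of pairs of points on the attaching circle. The projection to $\cE$ retains the pairs that land on distinct circles of $W$. The word $aba^{-1}b^{-1}$ contributes $ab-ab-ba+ab=2ab$, and terms from distinct commutators cancel.

After rescaling the $a_i$, torsion-freeness forces $\gamma_j$ to act as $\sum_{|K|=j}\prod_{i\in K}a_ib_i$. This is the tensor product of $g$ copies of the action for $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{exterior}, (T1), (T2) and Lemma \ref{lift}, the module $\cE\langle-g\rangle$ is a sum of diagonal modules whose homologies are modules $\Theta_n$. Let $\chi_l$ be the sum of the expressions \eqref{char} over the summands with $p^l\le n<p^{l+1}$. Then
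\[\sum_l\chi_l=(q-q^{-1})(q+2+q^{-1})^g=\sum_{n\in\ZZ}c_nq^n .\]
Each $\chi_l$ is divisible by $q^{2p^l}-1$, and has exponents of absolute value less than $p^{l+1}$. So $\chi_0+\dots+\chi_{r-1}$ is the unique Laurent polynomial with exponents in $(-p^r,p^r)$ that is congruent to $\sum c_nq^n$ modulo $q^{2p^r}-1$. Its coefficients at positive exponents are the $c_n^{(r)}$.

It follows that the polynomials $\pi_n$ of the summands with $p^r\le n<p^{r+1}$ add up to $\sum_{n\ge1}m_{r,n}q^n$. Proposition \ref{tilt} now gives
\[\sum_w[\Sigma^{-w}C_1(w)]\,q^w=q^{g+1}\sum_{r,n}m_{r,n}\,(q^{-n}+\sigma q^n)\,\mathbf T\bigl(q^{2p^{r+1}}\bigr).\]
Passing to $C_1^\vee$ replaces $\sigma$ by $\sigma^{-1}$, $q$ by $\sigma z$, and $[T(2j)]$ by $\sigma^{-2j}[G(j)]$. The result is the numerator in the theorem.

Finally, $\cS_{g,b}^+$ is homotopy equivalent to the wedge of $\cS_g$ with $b-1$ circles. By Proposition \ref{reduce},
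\[C(\cS_{g,b}^+)\simeq C_1\otimes P(S^2)\otimes\cF^{\otimes(b-1)}\otimes\cD^{\otimes2g}.\]
The spectra $P(S^2)^\vee$, $\cF^\vee$ and $\cD^\vee$ are sums of spheres, with series $(1-z)^{-1}$, $(1-\sigma z)^{-1}$ and $(1-\sigma^2z^2)^{-1}$. We conclude by Lemma \ref{dual}.
\end{proof}

\section{Configurations in closed surfaces}\label{closed}

Fix $1\le g\le p-2$. Write $\cS=\cS_g$ and $R=C(\cS)^\vee$, so that $R(k)\simeq\Sigma^\infty_+B_k(\cS_{g,1})$.

\subsection{Filling the puncture}
The base point makes $C(\cS_+)$ an algebra over $\cO=C(S^0)$, with $C(\cS_+)\otimes_\cO\Sph=C(\cS)$. Tensor with $\Sph\{1\}\to\cO\to\Sph$ and dualise. By Lemma \ref{dual}, we get a cofibre sequence
\[R\langle1\rangle\xrightarrow{\ \delta\ }R\longrightarrow\bigoplus_k\Sigma^\infty_+B_k(\cS).\]
The same construction gives an operator $\delta$ on $\cR=C(S^2)^\vee$.

The homotopy ring $\cU=Q(\Sigma\cS)^\vee$ acts on $R$ on the left, through $\psi$. The homotopy commutative ring $\cR$ acts on the right, through the pinch map $\cS\to\cS\vee S^2$. The ring $\cK^\vee$ maps to both. Let
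\begin{itemize}
\item $x\in\pi_0\cR(1)$ be the generator, and $u=\delta x$;
\item $\tH=\pi_2\,\cU(2)\cong H^1(\cS;\ZZ_p)$;
\item $\cB=\bigoplus_j\cK^\vee(2pj)$, whose series is $\mathbf G_0$;
\item $y_1\in\pi_{2p-2}\cB(2p)=\ZZ/p$ be a generator.
\end{itemize}

\begin{lemma}\label{actions}
The following hold up to homotopy.
\begin{enumerate}
\item The actions of $\cU$ and $\cR$ commute, and they agree on $\cK^\vee$.
\item The map $\delta$ commutes with $\cU$, and $\delta(m\cdot e)=\delta m\cdot e\pm m\cdot\delta e$ for the action of $\cR$.
\item The elements of $\tH$ commute with each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (1) is the naturality of $\psi$ for the pinch map.

For (2), note that $\psi$ lifts to a map of $\cO$-algebras $C(\cS_+)\to C(\cS_+)\otimes Q(\Sigma\cS)$. The pinch lifts to a map of $\cO$-algebras $C(\cS_+)\to C(\cS_+)\otimes_\cO C(S^2_+)$. The connecting map of a tensor product of $\cO$-modules is the sum of the two connecting maps.

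For (3), the spectrum $\cU(4)$ is a sum of copies of $S^3$ and $S^4$, so $\pi_4\,\cU(4)$ injects into rational homology. Rationally, $Q(\Sigma\cS)$ is generated by its primitive classes of weight $2$, so its dual is commutative.
\end{proof}

\subsection{A matrix for $\delta$}
Let $\Lambda=H_*(\cE;\ZZ_p)$, let $\Lambda^\vee$ be its dual, and let $\iota\colon\Lambda^\vee\to\Lambda^\vee$ be the transpose of $\gamma$. Since $g<p$, the Clebsch--Gordan decomposition of $\Lambda$ holds over $\ZZ_p$. Thus $\Lambda$ is a sum of modules $\ZZ_p[\gamma]/\gamma^n$ with $n\le g+1$, each centred in exterior degree $g$.

It follows that $V^-=\ker\iota$ and $V^+=\coker\iota$ are free, and lie in exterior degrees $e\le g$ and $e\ge g$, respectively. Put
\[V=V^-\oplus V^+u,\qquad L=\ZZ_p[\tH]\otimes V\otimes\ZZ_p[x].\]
Here $V^-_e$ has weight and degree $(e,e)$, and $V^+_eu$ has weight and degree $(e+2,e+1)$. Write $1$ and $\zeta$ for generators of $V_0^-$ and $V^+_{2g}u$.

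Let $\kappa$ be the Koszul differential on $\ZZ_p[\tH]\otimes\Lambda^\vee$. It lowers exterior degree and commutes with $\iota$, so it acts on $\ZZ_p[\tH]\otimes V^\pm$. For $v\in V^-$, let $vu$ be its image in $V^+u$; this is zero unless $e=g$. For $v\in V^+u$, let $vu=0$. Define $\delta_L$ on $L$ by
\[\delta_L(fvx^i)=f\,(\kappa v)\,x^i\pm i\,f\,(vu)\,x^{i-1},\qquad f\in\ZZ_p[\tH].\]
Define $\epsilon=0$ if $g<p-2$. If $g=p-2$, let $\epsilon(f\zeta x^i)=i\,f\,1\,x^{i-1}$, and let $\epsilon$ vanish on the other summands of $L$.

\begin{proposition}\label{matrix}
The spectrum $R$ is a sum of shifted copies of $\cB$, indexed by a basis of $L$. Up to rescaling generators by units, $\delta$ is given by the matrix $\delta_L+y_1\epsilon$.
\end{proposition}
\begin{proof}
\emph{Step 1: the module structure in homology.} By Proposition \ref{reduce}, the action of $\cU$ identifies $H_*(R;\ZZ_p)$ with $\ZZ_p[\tH]\otimes H_*(C_0^\vee;\ZZ_p)$. The homology of $\cE$ and $\cF$ lies in degree equal to weight. So, with coefficients $k=\ZZ_p$ or $\FF_p$,
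\[H_*(C_0^\vee;k)=\Ext_{H_*(\cF;\ZZ_p)}(\Lambda,k)=\Ext_{H_*(\cD;\ZZ_p)}(\Lambda,k)\otimes k[x],\]
and $\cR$ acts by Yoneda products. The second equality holds because the attaching map is zero on $H_1$.

In weights below $2p$, the ring $H_*(\cD;\ZZ_p)$ is polynomial on $\gamma$, and the integral $\Ext$ is $V$. Modulo $p$, the periodic resolution shows that $\Ext_\Gamma(\FF_p[\gamma]/\gamma^n,\FF_p)$ is free over $H_*\cB$ on classes in $\Ext^0$ and $\Ext^1$. Hence
\[H_*R\cong H_*\cB\otimes L/p .\]
The Yoneda product with the generator of $\Ext^1$ in weight $2$ is $v\mapsto vu$, with one exception. If $g=p-2$, the summand generated by $1\in\Lambda$ has $n=p-1$, and $\zeta\cdot u$ is a unit multiple of $y_1\cdot1$.

\emph{Step 2: $\delta$ in homology.} Rationally, $C(\cS_+)$ is the Koszul complex of $Q(\cS_+)\to P(\cS_+)$ \cite[Section 2.2]{RW}. It is the free graded-commutative algebra on the classes $t,a_i,b_i,[\cS]$ of $H_*\cS$ in weight $1$ and their suspensions $\bar t,\bar a_i,\bar b_i,[\bar\cS]$ in weight $2$. The differential is the diagonal:
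\[d\bar t=t^2,\quad d\bar a_i=2ta_i,\quad d\bar b_i=2tb_i,\quad d[\bar\cS]=2t[\cS]\pm2\textstyle\sum_ia_ib_i .\]
After adding elements of $\Lambda^2$ to $\bar a_i$ and $\bar b_i$, we may assume that they generate $\cG$. This does not change $d$.

The coefficient of $t$ in $d$ is the connecting map. Dualising shows that $u$ generates $\Ext^1$ in weight $2$, and that $\delta v=\kappa v$ for $v\in V$, up to a unit. These classes have weight below $2p$, where $H_*(R;\ZZ_p)$ is torsion-free. So the formulae hold integrally.

\emph{Step 3: symmetry.} Let $\theta$ be a hyperelliptic involution of $\cS$ fixing the base point. It commutes with $\delta$ and with the action of $\cR$, and it anticommutes with $\tH$.

The rational spectral sequence of $P(\cS)\otimes_{Q(\cS)}\Sph$ is natural, and it degenerates by Step 2. On it, $\theta$ negates $a_i,b_i,\bar a_i,\bar b_i$ and fixes the other generators. Comparing characters, $\theta$ acts by $(-1)^e$ on the exterior degree $e$ part of $V$, viewed as the quotient of $H_*(R;\ZZ_p)$ by $x$ and $\tH$ in weights below $2p$.

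We may therefore replace each $v\in V$ by its $(-1)^e$-eigencomponent. This preserves the basis of Step 1 and all the formulae above.

\emph{Step 4: lifting to homotopy.} By Theorem \ref{A}, $R(k)$ is a sum of spheres for $k<2p$, and $R(2p)$ has one further summand $\Sigma^{2p-2}S^0/p$. So $V$ lifts to $\pi_*R$, and we choose the lifts to be eigenvectors.

The classes $\delta v$ and $v\cdot u$ have weight at most $2p$ and degree at most $2p-2$. In this range, the kernel of the integral Hurewicz map consists of
\begin{itemize}
\item $\alpha_1\otimes H_0$ in degree $2p-3$, on which $\theta=1$;
\item $\alpha_1\otimes H_1$ in degree $2p-2$, on which $\theta=-1$.
\end{itemize}
For $v\in V^-$, our classes have degree below $2p-3$. For $v\in V_e^+u$, they have degree $e+2$ and eigenvalue $(-1)^e$. In both cases the Hurewicz map is injective on the relevant eigenspace. So the formulae for $\delta v$ and $v\cdot u$ hold in $\pi_*R$.

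Lemma \ref{actions} now gives a map $L\to\pi_*R$ under which $\delta$ is $\delta_L+y_1\epsilon$. Letting $\cB$ act on a basis of $L$ gives an equivalence by Step 1, and $\delta$ commutes with this action.
\end{proof}

\begin{lemma}\label{free}
The cokernel of $\delta_L$ is free over $\ZZ_p$.
\end{lemma}
\begin{proof}
Write $K=\ZZ_p[\tH]\otimes\Lambda^\vee$ and $K^\pm=\ZZ_p[\tH]\otimes V^\pm$. These are complexes under $\kappa$, with exterior degree as homological degree, and they split according to total polynomial degree $N$. The complex $K$ is acyclic for $N\ne0$. There is a termwise split exact sequence
\[0\to K^-\to K\xrightarrow{\ \iota\ }K\to K^+\to0,\]
in which $\iota$ lowers both degrees by $2$.

For $N\neq0,2$, this identifies $H_e(K^-)$ in total degree $N$ with $H_e(K^+)$ in total degree $N-2$, also modulo $p$. Both therefore vanish unless $e=g$, and so the integral homology is free. For $N=0,2$, the complex $K^+$ contributes nothing and the homology of $K^-$ is $\ZZ_p$. Hence $\kappa$ has free cokernel on both $K^-$ and $K^+$.

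A cycle $c\in K^-_g$ has $N>0$, so it is a boundary in $K$. Thus $cu$ is a boundary in $K^+u$. It follows that $\coker\delta_L$ is an extension of the cokernels of $\kappa$ on $K^-[x]$ and on $K^+u[x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{free}, the cofibre of the matrix $\delta_L$ is a sum of copies of $\cB$, indexed by bases of its kernel and cokernel. Since $\cB$ is rationally $\Sph$, and $y_1$ is torsion, these copies are counted by $\mathbf R_g$. This settles the case $g<p-2$.

\emph{The case $g=p-2\ge2$.} The map $\kappa$ is split injective on $\ZZ_p[\tH]\zeta[x]$. No other summand of $L$ maps to exterior degree $2g-1$, because $2g-1>g$. So $\epsilon=\epsilon'\delta_L$, for a map $\epsilon'$ from exterior degree $2g-1$ to exterior degree $0$. Then $\delta=(1+y_1\epsilon')\delta_L$, and the first factor is invertible. The cofibre is unchanged.

\emph{The case $g=1$, $p=3$.} Now $V$ has basis $1,a,b,au,bu,\zeta$, with
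\[\kappa a=\tilde a\cdot1,\qquad\kappa b=\tilde b\cdot1,\qquad\kappa\zeta=\tilde a\cdot bu-\tilde b\cdot au .\]
A basis of $\ker\delta_L$ consists of the monomial multiples of $1$, $au$ and $bu$, which $\delta$ kills, together with the elements
\[w_{f,i}=f(\tilde a\,b-\tilde b\,a)x^i\pm i\,f\zeta x^{i-1}.\]
Here $f$ runs over monomials in $\tilde a,\tilde b$. We have $\delta w_{f,i}=\pm i(i-1)\,y_1f\,1\,x^{i-2}$.

Suppose $f=\tilde af'$. Then $\delta(f'ax^{i-2})=f\,1\,x^{i-2}\pm(i-2)f'au\,x^{i-3}$, and $i(i-1)(i-2)y_1=0$. So subtracting a multiple of $y_1f'ax^{i-2}$ from $w_{f,i}$ gives an element killed by $\delta$. The case $f=\tilde bf'$ is the same.

For $f=1$, the classes $1\,x^{i-2}$ are part of a basis of $\coker\delta_L$, and $i(i-1)$ is a unit exactly when $i=3l+2$. So, after a change of basis, $\delta$ differs from $\delta_L$ only by one entry $y_1$ for each $l\ge0$. This entry replaces two copies of $\cB$, indexed by $z^{3l}$ and $\sigma^5z^{3l+6}$, with one copy of $\cB/y_1$, indexed by $z^{3l}$.

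Multiplication by $y_1$ is injective on $H_*\cB$. Applying Lemma \ref{fibre} to its dual shows that $\cB/y_1$ has series $(1+\sigma^5z^6)\mathbf G_1$. Summing over $l$ gives the stated correction.
\end{proof}

\end{document}
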